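\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb,amscd}

\theoremstyle{plain}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{A short proof of the ADHM description\\ of framed perverse instantons on $\PP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
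\maketitle

\begin{abstract}
We give a short proof of the theorem of Hauzer and Langer that the stack of
framed perverse instantons on $\PP^3$ is the stack of ADHM data. The ADHM
complex is built from two evaluation maps, both computed on the framing line.
Beilinson's theorem is not used. We also give a direct proof that stable
framed perverse instantons have a fine moduli space.
\end{abstract}

\section*{Introduction}

A framed perverse instanton is a complex of sheaves on $\PP^3$ which satisfies
the vanishing conditions of an instanton bundle and is trivialized along a fixed
line. Hauzer and Langer showed that such objects correspond to matrices of
linear forms in two variables solving the ADHM equation $[B_1,B_2]+ij=0$. Their
main theorem states this as an isomorphism of stacks \cite[Theorem 2.13]{HL}. It
contains a bijection on isomorphism classes \cite[Theorem 2.9]{HL} and yields a
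fine moduli space of stable objects \cite[Theorem 4.2]{HL}. We prove all three
statements, in every rank $r\ge 0$ and every characteristic.

The correspondence goes back to Donaldson \cite{Do} for bundles on $\PP^2$.
Nakajima extended it to torsion free sheaves \cite{Na}, and Drinfeld to perverse
sheaves \cite[Theorem 5.7]{BFG}. Frenkel and Jardim \cite{FJ} treated torsion
free sheaves on $\PP^3$. Among later works, Henni, Jardim and Martins \cite{HJM}
study perverse instantons on $\PP^n$ and other varieties, Maiorana \cite{Ma}
obtains linear data on surfaces from full exceptional sequences, and Gammelgaard
\cite{Ga} adapts Nakajima's method to get a derived equivalence for $\PP^2$.

The proof sketched in \cite{HL} follows \cite{Na,BFG,FJ}. Given an instanton
$\cC$, one proves vanishing theorems for twists of $\cC\otimes\Omega^m$ and
applies Beilinson's resolution of the diagonal in families. This gives a
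three-term complex. One must then identify its outer terms, which come from
$H^1(\cC\otimes\Omega^2(1))$ and $H^1(\cC(-1))$, and split its middle term,
which comes from $H^1(\cC\otimes\Omega^1)$.

We replace these steps by one observation (Lemma \ref{line}). If $F(-1)$ and
$F(-2)$ have no cohomology, then $F$ has the same cohomology as its restriction
to a line, and $F$ is trivial as soon as this restriction is. We take the cones
of two evaluation maps and apply the observation to each. The first application
computes the middle term of the complex. The second computes the left term,
already identified with the right one. The only computation is the Euler
sequence of the line. No sheaves of differentials occur, and no generation
theorem for the derived category is quoted. The construction is global over the
base, so it needs no descent for complexes.

Several ingredients are classical. The first cone is Horrocks' method of killing
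cohomology by a universal extension, used for instanton bundles by Barth and
Hulek \cite{BH}. The Koszul resolution of a line also appears in that setting;
see \cite{BH} and Halic and Tajarod \cite{HT}. Cones of evaluation maps are the
mutations of \cite{Bo}, the first half of Lemma \ref{maps} is a form of the
usual lemma on morphisms of monads \cite[Chapter II, \S 4.1]{OSS}, and the final
comparison of coefficients is as in \cite{Do,Na}. What we add is the use of
Lemma \ref{line} to compute both cones on the framing line, for complexes and in
families. For the moduli space we use the determinantal charts known from
non-commutative Hilbert schemes (see Reineke \cite{Re}, following Van den Bergh,
and Larsen and Lunts \cite{LL}). They replace the Hilbert--Mumford criterion and
Luna's slice theorem used in \cite{HL}.

\medskip

Section 1 contains the definitions and the standard facts that we use. In
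Section 2 we prove the isomorphism of stacks, and in Section 3 we deduce the
existence of the fine moduli space.

\section{Preliminaries}

In this section we fix our conventions and define the two sides of the
correspondence.

\subsection{Direct images}

Let $k$ be an algebraically closed field and let $l_\infty\subset\PP^3$ be the
line $x_0=x_1=0$. As in \cite{HL}, families are parameterized by locally
noetherian $k$-schemes $S$. We put $P=\PP^3\times S$ and $L=l_\infty\times S$,
and we write $p$ for the projection of either scheme to $S$. Let $D^b(P)$ be the
derived category of complexes with bounded coherent cohomology. For
$F\in D^b(P)$ we denote by $F_L$ and $F_s$ the \emph{derived} pull-backs to $L$
and to the fibre over a geometric point $s$ of $S$.

For a vector bundle $A$ on $S$ we set $A(q)=p^*A\otimes\cO_P(q)$. On $L$ there
is the Euler sequence
\begin{equation}\label{euler}
0\to A(-1)_L\xrightarrow{(x_2,\;x_3)^t}A^{\oplus 2}(0)_L
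\xrightarrow{(-x_3,\;x_2)}A(1)_L\to 0 .
\end{equation}
We use three standard facts.

\begin{itemize}
\item[(A)] \emph{Cohomology of line bundles.} We have $Rp_*A(0)=A$ and
$Rp_*A(-1)=Rp_*A(-2)=0$. Also $Rp_*A(0)_L=A$, and the sequence (\ref{euler})
identifies $Rp_*A(1)_L$ with $A^{\oplus 2}$.

\item[(B)] \emph{Base change.} If $H^m(F_s)=0$ for all $s$ and all $m\ne d$,
then $Rp_*F=A[-d]$ for a vector bundle $A$ with fibres $H^d(F_s)$. Indeed,
$Rp_*F$ has bounded coherent cohomology and, as $p$ is flat, its derived fibres
are $R\Gamma(F_s)$. So its minimal free resolution over any local ring of $S$ is
concentrated in degree $d$.

\item[(C)] \emph{Serre's theorems.} If $Rp_*F(q)=0$ for all $q\ge 0$, then
$F=0$. Indeed, for affine $S$ and large $q$ we have
$R^mp_*F(q)=p_*(\cH^m(F)(q))$, and $\cH^m(F)(q)$ is globally generated.
\end{itemize}

The adjunction morphism $p^*Rp_*F\to F$ is called the \emph{evaluation map}. By
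(A) and the projection formula, $Rp_*$ turns it into an isomorphism.

\subsection{Framed perverse instantons}

Fix integers $r,c\ge 0$. Let $W=\cO_S^{\oplus r}$ and let $h$ be the class of a
plane. We combine \cite[Definitions 2.8 and 2.10]{HL} as follows.

\begin{Definition}\label{inst}
An \emph{$S$-family of framed perverse $(r,c)$-instantons} is a pair
$(\cC,\Phi)$, where $\cC\in D^b(P)$ and $\Phi:\cC_L\to W(0)_L$ is an
isomorphism, such that for every geometric point $s$:
\begin{enumerate}
\item $H^m(\cC_s(q))=0$ for $m\in\{0,1\}$, $m+q<0$, and for $m\in\{2,3\}$,
$m+q\ge 0$;
\item $\cH^m(\cC_s)=0$ for $m\ne 0,1$;
\item $\ch(\cC_s)=r-ch^2$.
\end{enumerate}
A morphism $(\cC,\Phi)\to(\cC',\Phi')$ is a morphism $\varphi:\cC\to\cC'$ in
$D^b(P)$ with $\Phi'\varphi_L=\Phi$. The families and their isomorphisms form
the groupoid $\Perv^c_r(\PP^3,l_\infty)(S)$.
\end{Definition}

\subsection{ADHM data}

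Let $\Lambda$ be the vector space spanned by $x_0$ and $x_1$.

\begin{Definition}
An \emph{ADHM datum} $x$ over $S$ consists of a rank $c$ vector bundle $V$ on
$S$ and maps
$$B_1,B_2:V\to V\otimes\Lambda,\qquad i:W\to V\otimes\Lambda,\qquad
j:V\to W\otimes\Lambda$$
such that $[B_1,B_2]+ij=0$ as a map $V\to V\otimes S^2\Lambda$. A morphism
$x\to x'$ is a map $g:V\to V'$ such that
\begin{equation}\label{morph}
gB_1=B_1'g,\qquad gB_2=B_2'g,\qquad gi=i',\qquad j=j'g .
\end{equation}
\end{Definition}

Let $Z$ be the affine scheme of ADHM data on $k^c$, denoted by
$\tilde\mu^{-1}(0)$ in \cite{HL}. The group $G=\GL(c)$ acts on it by
$g\cdot x=(gB_1g^{-1},gB_2g^{-1},gi,jg^{-1})$. An ADHM datum on $V$ is the same
as an equivariant map from the frame bundle of $V$ to $Z$. Thus the groupoid of
ADHM data over $S$ is $[Z/G](S)$.

A datum $x$ defines a complex
$$\cC_x=\Bigl(V(-1)\xrightarrow{\ \alpha\ }(V\oplus V\oplus W)(0)
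\xrightarrow{\ \beta\ }V(1)\Bigr)$$
in degrees $-1,0,1$, where
$$\alpha=(B_1+x_2,\ B_2+x_3,\ j)^t,\qquad \beta=(-B_2-x_3,\ B_1+x_2,\ i).$$
Its restriction to $L$ is the direct sum of $W(0)_L$ and the exact complex
(\ref{euler}) for $A=V$. This gives a framing $\Phi_x:(\cC_x)_L\to W(0)_L$.

\section{The stack of framed perverse instantons}

In this section we prove the theorem of Hauzer and Langer.

\begin{Theorem}\label{main}
For every $S$, the functor $x\mapsto(\cC_x,\Phi_x)$ is an equivalence from ADHM
data over $S$ to $S$-families of framed perverse $(r,c)$-instantons, compatible
with base change. Hence
$$\Perv^c_r(\PP^3,l_\infty)\simeq[Z/G].$$
In particular, the left hand side is an algebraic stack of finite type, and the
isomorphism classes of framed perverse $(r,c)$-instantons over $k$ correspond
bijectively to the $G$-orbits in $Z(k)$.
\end{Theorem}

Compatibility with base change is clear, as $\cC_x$ is a complex of vector
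bundles. We show that the functor is well defined (Lemma \ref{well}), fully
faithful (Lemma \ref{maps}) and essentially surjective (Proposition \ref{onto}).

\subsection{From ADHM data to instantons}

\begin{Lemma}\label{well}
The pair $(\cC_x,\Phi_x)$ is a family of framed perverse $(r,c)$-instantons.
\end{Lemma}

\begin{proof}
We may assume that $S$ is a geometric point. The term of $\cC_x$ in degree $a$
is a sum of copies of $\cO(a)$. It can contribute to $H^m(\cC_x(q))$ only
through $H^0$, when $m=a\le 1$ and $m+q\ge 0$, or through $H^3$, when
$m=a+3\ge 2$ and $m+q<0$. This gives condition 1. The map $\alpha$ has rank $c$
along $l_\infty$, so it is injective as a map of sheaves. This gives condition
2. Finally, $\ch(\cC_x)=r+c(2-e^h-e^{-h})=r-ch^2$.
\end{proof}

\begin{Lemma}\label{maps}
Every morphism $(\cC_x,\Phi_x)\to(\cC_{x'},\Phi_{x'})$ is of the form
$(g,\ g\oplus g\oplus 1,\ g)$ for a unique morphism $g:x\to x'$.
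\end{Lemma}

\begin{proof}
The group $\Hom_{D^b(P)}(\cC_x,\cC_{x'})$ is the hypercohomology in degree $0$
of the complex $\cH om^\bullet(\cC_x,\cC_{x'})$. This complex lies in degrees
$-2\le d\le 2$, and its term of degree $d$ has the form $A(d)$. By (A) the terms
of negative degree have no cohomology and can be dropped. The hypercohomology in
degree $0$ of what remains is the group of global $0$-cycles. So morphisms in
$D^b(P)$ are the same as chain maps $(f,u,g)$.

Compare the coefficients of $x_2$ and $x_3$ in $u\alpha=\alpha'f$ and
$\beta'u=g\beta$. The first equation gives $u(v_1,v_2,0)=(fv_1,fv_2,0)$. The
second says that the first two components of $u(v_1,v_2,w)$ are $gv_1$ and
$gv_2$. Hence $f=g$ and $u=g\oplus g\oplus\theta$ with $\theta:W\to W$. The
framings are preserved if and only if $\theta=1$. In that case the terms of the
two equations involving $x_0$ and $x_1$ are exactly (\ref{morph}).
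\end{proof}

\subsection{Restriction to the framing line}

\begin{Lemma}\label{line}
Let $F\in D^b(P)$ satisfy $Rp_*F(-1)=Rp_*F(-2)=0$.
\begin{enumerate}
\item The restriction map $Rp_*F\to Rp_*F_L$ is an isomorphism.
\item If $A$ is a vector bundle on $S$, then every isomorphism $A(0)_L\to F_L$
extends to an isomorphism $A(0)\to F$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For the first part, tensor $F$ with the Koszul resolution
$$0\to\cO_P(-2)\to\cO_P(-1)^{\oplus 2}\to\cO_P\to\cO_L\to 0$$
and apply $Rp_*$. By adjunction it follows that the restriction map
$$\Hom(A(0),F)=\Hom(A,Rp_*F)\longrightarrow\Hom(A,Rp_*F_L)=\Hom(A(0)_L,F_L)$$
is bijective. So the given isomorphism extends to a morphism $A(0)\to F$. Its
cone $T$ satisfies $T_L=0$ and $Rp_*T(-1)=Rp_*T(-2)=0$. Applying the first part
to $T,T(1),T(2),\dots$ in turn, we get $Rp_*T(q)=0$ for all $q\ge 0$. Hence
$T=0$ by (C).
\end{proof}

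\subsection{From instantons to ADHM data}

\begin{Proposition}\label{onto}
Every $S$-family $(\cC,\Phi)$ of framed perverse $(r,c)$-instantons is
isomorphic to $(\cC_x,\Phi_x)$ for some ADHM datum $x$ over $S$.
\end{Proposition}

\begin{proof}
Because of the framing, the top cohomology sheaf $\cH^1(\cC_s)$ vanishes along
$l_\infty$, so its support has dimension less than $3$. Hence $H^m(\cC_s(q))=0$
unless $0\le m\le 3$. Condition 1 now shows that $\cC_s(-2)$ has no cohomology
and that $\cC_s(-1)$ has only $H^1$, which has dimension $c$ by Riemann--Roch.
By (B),
\begin{equation}\label{start}
Rp_*\cC(-2)=0,\qquad Rp_*\cC(-1)=V[-1]
\end{equation}
for a vector bundle $V$ of rank $c$.

\medskip
\noindent\emph{The first cone.} Twisting the evaluation map of $\cC(-1)$ gives a
map $V(1)[-1]\to\cC$. Let $E$ be its cone, so that we have a distinguished
triangle
$$\cC\to E\xrightarrow{\ b\ }V(1)\to\cC[1].$$
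Then $Rp_*E(-1)=0$ by construction, and $Rp_*E(-2)=0$ by (\ref{start}) and (A).
The framing shows that $E_L$ is a vector bundle, an extension of $V(1)_L$ by
$W(0)_L$. By Lemma \ref{line}(1) and (A), the object $U:=Rp_*E=Rp_*E_L$ is
therefore a vector bundle, and it fits into an exact sequence
$$0\to W\to U\xrightarrow{\ \pi\ }V^{\oplus 2}\to 0 .$$

\noindent\emph{The second cone.} Complete the evaluation map $e$ of $E$ to a
distinguished triangle
$$K\to U(0)\xrightarrow{\ e\ }E\to K[1].$$
Then $Rp_*K=0$ by construction, and $Rp_*K(-1)=0$ because
$Rp_*U(-1)=Rp_*E(-1)=0$. So Lemma \ref{line} applies to $K(1)$. To find $K_L$,
note that $e_L$ is the evaluation map of $E_L$. Thus we have a commutative
diagram with exact rows
$$\begin{CD}
0 @>>> W(0)_L @>>> U(0)_L @>{\pi}>> V^{\oplus 2}(0)_L @>>> 0\\
@. @| @VV{e_L}V @VV{(-x_3,\;x_2)}V @.\\
0 @>>> W(0)_L @>>> E_L @>{b_L}>> V(1)_L @>>> 0 .
\end{CD}$$
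By the snake lemma and (\ref{euler}), $e_L$ is surjective and $\pi$ identifies
$K_L=\ker e_L$ with $V(-1)_L$. By Lemma \ref{line}(2) this identification
extends to an isomorphism $V(-1)\simeq K$.

Let $\alpha:V(-1)\to U(0)$ be the resulting map and put $\beta=be$. Then
$\beta\alpha=0$, and the diagram gives
\begin{equation}\label{online}
\pi\alpha_L=(x_2,\ x_3)^t,\qquad \beta_L=(-x_3,\ x_2)\,\pi .
\end{equation}
The second triangle identifies $E$ with the complex $V(-1)\to U(0)$ in degrees
$-1,0$. Since $\Hom(V(-1)[1],V(1))=0$, a morphism $E\to V(1)$ is determined by
its composition with $e$. Hence $b$ is the chain map given by $\beta$, and
$$\cC\simeq\Cone(b)[-1]\simeq
\Bigl(V(-1)\xrightarrow{\ \alpha\ }U(0)\xrightarrow{\ \beta\ }V(1)\Bigr).$$

\noindent\emph{The matrices.} By (\ref{online}), the coefficients of $x_2$ and
$x_3$ in $\alpha$ form a section $V^{\oplus 2}\to U$ of $\pi$. In the resulting
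splitting $U=V\oplus V\oplus W$ we have $\alpha_L=(x_2,x_3,0)^t$ and
$\beta_L=(-x_3,x_2,0)$. Therefore
$$\alpha=(B_1+x_2,\ B_2+x_3,\ j)^t,\qquad\beta=(-B_2'-x_3,\ B_1'+x_2,\ i),$$
where $B_1,B_2,B_1',B_2',i,j$ are linear in $x_0,x_1$. In the identity
$$0=\beta\alpha=(B_2-B_2')\,x_2+(B_1'-B_1)\,x_3+(B_1'B_2-B_2'B_1+ij)$$
the three summands involve disjoint sets of monomials, so each of them vanishes.
Thus $x=(B_1,B_2,i,j)$ is an ADHM datum and $\cC\simeq\cC_x$.

Under this isomorphism $\Phi=\theta\Phi_x$ for an automorphism $\theta$ of
$W(0)_L$, which by (A) is an automorphism of $W$. Replacing $(i,j)$ by
$(i\theta^{-1},\theta j)$ and composing the isomorphism with
$(1,\ 1\oplus 1\oplus\theta,\ 1)$ makes the framings agree.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{Remark}
Conditions 1--3 of Definition \ref{inst} entered the last proof only through
(\ref{start}). So, by Lemma \ref{well}, for a framed object of $D^b(P)$ they are
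equivalent to (\ref{start}).
\end{Remark}

\section{The moduli space of stable perverse instantons}

In this section we pass from the stack to the moduli scheme.

\begin{Definition}
An ADHM datum over an algebraically closed field is \emph{stable} if there is no
subspace $V'\subsetneq V$ such that $B_1(V')$, $B_2(V')$ and $i(W)$ all lie in
$V'\otimes\Lambda$. A family of framed perverse instantons is \emph{stable} if
its geometric fibres come from stable data.
\end{Definition}

Let $R_n\subset k[Z]$ be the space of functions satisfying
$f(g\cdot x)=(\det g)^nf(x)$, and let
$$\cM=Z/\!\!/_{\det}\,G=\Proj\bigoplus_{n\ge 0}R_n .$$
We recall the construction of this quotient (see \cite[Theorem 1.10 and
Appendix 1C]{MFK}). The semistable locus $Z^{ss}$ is the union of the open sets
$Z_f=\{f\ne0\}$ for $f\in R_n$, $n>0$. There is a surjective morphism
$Z^{ss}\to\cM$, which over the open set $D_+(f)$ is the map
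$Z_f\to\Spec k[Z_f]^G$.

\begin{Theorem}
The scheme $\cM$ represents the functor sending $S$ to the set of isomorphism
classes of stable $S$-families of framed perverse $(r,c)$-instantons. Its
$k$-points are the $G$-orbits of stable ADHM data.
\end{Theorem}

\begin{proof}
Write $B_a=B_{a0}x_0+B_{a1}x_1$ and $i=i_0x_0+i_1x_1$. Applying a word in the
four matrices $B_{ab}$ to a column of $i_0$ or $i_1$ gives an equivariant map
$Z\to k^c$. The values of all these maps at $x$ span the smallest subspace $V'$
that contains the images of $i_0,i_1$ and is preserved by the $B_{ab}$. Let $Q$
run over the $c\times c$ matrices whose columns are such maps. Then
$$Q(g\cdot x)=g\,Q(x),$$
so $\det Q\in R_1$. Moreover, $x$ is stable if and only if $\det Q(x)\ne 0$ for
some $Q$. Thus the stable data form the open subscheme
$Z^s=\bigcup_QZ_{\det Q}$ of $Z^{ss}$.

Suppose that $x\in Z(k)$ is not stable. Write $k^c=V'\oplus V''$ with
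$V''\ne 0$, and let $\lambda(t)=1\oplus t^{-1}$. The action of $\lambda(t)$
multiplies the blocks $V''\to V'$ of the $B_{ab}$ and the map $j|_{V''}$ by $t$,
and it fixes the other non-zero blocks of $x$. So for $f\in R_n$ the function
$f(\lambda(t)\cdot x)=t^{-n\dim V''}f(x)$ is a polynomial in $t$. For $n>0$ this
forces $f(x)=0$. Hence $Z^s=Z^{ss}$, and the sets $D_+(\det Q)$ cover $\cM$.

Let $Y_Q\subset Z$ be the closed subscheme on which $Q$ is the identity matrix.
The action map $G\times Y_Q\to Z_{\det Q}$ is an isomorphism of schemes, with
inverse $x\mapsto(Q(x),\,Q(x)^{-1}\cdot x)$. Therefore $D_+(\det Q)\simeq Y_Q$,
and $Z^s\to\cM$ is a Zariski locally trivial principal $G$-bundle. This means
that $[Z^s/G]\simeq\cM$. By Theorem \ref{main}, $[Z^s/G]$ is the stack of stable
families.
\end{proof}

\end{document}
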